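\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-diagonalizable digraphs]{A short solution to Babai's problems on non-diagonalizable digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unlike a graph, a digraph may have a non-diagonalizable adjacency matrix, and a large automorphism group does not rule this out. In 1985, Babai asked for $2$-arc-transitive examples and for vertex-primitive examples. Li, Xia, Zhou and Zhu supplied infinite families of both kinds, with a proof that rests on long calculations with cosets and representations. We give a short proof of their theorem, for the same digraphs. The key observation is that their vertex-primitive digraph on $441$ vertices is a natural relation on pairs of flags of the Fano plane. Its primitivity then comes from a count modulo $4$, and its non-diagonalizability from a $2\times2$ integer matrix. The same description gives a computer-free proof that a vertex-primitive arc-transitive digraph can be non-diagonalizable.
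\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A \emph{digraph} $\Gamma$ consists of a finite vertex set $V(\Gamma)$ together with an irreflexive relation $\to$ on it. Its \emph{adjacency matrix} $A(\Gamma)$ has entry $1$ in position $(x,y)$ when $x\to y$, and entry $0$ otherwise. We call $\Gamma$ \emph{diagonalizable} when $A(\Gamma)$ is diagonalizable over $\mathbb{C}$. This is automatic if $\to$ is symmetric, and one may wonder whether it can also be forced by automorphisms.

Two conditions on $\Aut(\Gamma)$ will concern us. The digraph $\Gamma$ is \emph{$s$-arc-transitive} if $\Aut(\Gamma)$ has a single orbit on the \emph{$s$-arcs}, that is, the walks $v_0\to v_1\to\dots\to v_s$; for $s=1$ we say \emph{arc-transitive}. It is \emph{vertex-primitive} if the only $\Aut(\Gamma)$-invariant equivalence relations on $V(\Gamma)$ are equality and the universal relation. For a group $R$ and a subset $S\subseteq R\setminus\{1\}$, we write $\Cay(R,S)$ for the \emph{Cayley digraph} on $R$, in which the out-neighbours of $r$ are the elements of $Sr$.

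Godsil~\cite{Godsil1982} showed in 1982 that Cayley digraphs need not be diagonalizable. Cameron~\cite{Cameron1983} raised the corresponding question for arc-transitive digraphs, and Babai~\cite{Babai1985} settled it by means of covering digraphs. Babai left the following problem.

\begin{problem}[{\cite[Problem~1.4]{Babai1985}}]\label{PRO}
Find explicit non-diagonalizable digraphs that are (i)~$2$-arc-transitive, (ii)~vertex-primitive.
\end{problem}

Both parts were solved by Li, Xia, Zhou and Zhu~\cite{LXZZ}, using tensor powers. The \emph{tensor power} $\Gamma^{\times n}$ has vertex set $V(\Gamma)^n$, with $x\to y$ when $x_i\to y_i$ for every $i$. They applied this operation to the two Cayley digraphs below. Permutations act on the right and are composed from left to right.

\begin{construction}[\cite{LXZZ}]\label{CON1}
Given $s\geq2$, consider the subgroup $R_s$ of $\Sym(4s)$ with generators
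\[
a_s=(2s-1,2s)(4s-1,4s),\qquad b_s=(1,3,5,\ldots,4s-1,2,4,6,\ldots,4s),
\]
and put $\Gamma_s=\Cay(R_s,\{a_sb_s,b_s\})$.
\end{construction}

\begin{construction}[\cite{LXZZ}]\label{CON2}
In the group $F=\langle a,b\mid a^7=b^3=1,\ b^{-1}ab=a^2\rangle$ of order $21$, take
\begin{align*}
S_1&=\{a,\,a^5,\,a^6b,\,a^6b^2\}, & S_2&=\{ab,\,(ab)^{-1}\},\\
S_3&=\{a^3,\,b,\,ab^2,\,a^4b^2\}, & S_4&=\{a^2b,\,(a^2b)^{-1}\}.
\end{align*}
Put $\Sigma=\Cay(F\times F,S)$, where $S$ is the union of the three sets
\[
(S_1\cup S_1^{-1})\times(S_3\cup S_3^{-1}),\qquad S_1\times S_2,\qquad S_1^{-1}\times S_4
\]
and their images under $(g,h)\mapsto(h,g)$.
\end{construction}

\begin{remark}
In~\cite{LXZZ} the group $F\times F$ is called $R$, the interchange of its factors is called $\gamma$, and the element $(g,h)$ is written $gh^\gamma$.
\end{remark}

The purpose of this paper is to give a short and self-contained proof of the main theorem of~\cite{LXZZ}.

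\begin{theorem}[Li, Xia, Zhou and Zhu]\label{THEmain}
Let $n\geq1$ and $s\geq2$ be integers. Then
\begin{enumerate}[\rm(a)]
\item $\Gamma_s^{\times n}$ is $s$-arc-transitive;
\item $\Sigma^{\times n}$ is vertex-primitive;
\item neither $\Gamma_s^{\times n}$ nor $\Sigma^{\times n}$ is diagonalizable.
\end{enumerate}
\end{theorem}

The original proof treats $\Gamma_s$ with two representations of $R_s$, chosen according to the parity of $s$. For $\Sigma$, which was found by computer, it lists the involutions in conjugates of a group of order $256$, tabulates double coset factorizations, and conjugates a $9\times9$ matrix over the seventh cyclotomic field into block form. We know of no other proof of Theorem~\ref{THEmain}, although further vertex-primitive examples have since been studied. Razafimahatratra~\cite{Raz2024} showed that the smallest ones come from $\PSL(2,17)$ acting on the $2$-subsets of the projective line. In~\cite{Raz2026} he obtained arc-transitive ones, verifying their non-diagonalizability by computer.

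Our approach is to recognize the two digraphs. The first is the digraph $C_{2s}(2,s)$ of Praeger~\cite{Praeger1989}, whose $s$-arc-transitivity is due to her. Its arcs shift a word by one letter, and this produces a Jordan block just as it does for de Bruijn digraphs. The second lives on pairs of flags of the Fano plane, and the sets in Construction~\ref{CON2} record the relative positions of two flags. The facts that we use about flags are classical. They are the Bruhat decomposition for $\GL(3,2)$, the two-dimensional module of its Hecke algebra (see~\cite{Iwahori1964,KS1973}), and the regular action of $F$ on the flags (see~\cite{HM1961}), and we prove them in the form needed. The groups of automorphisms that we use are those of~\cite{LXZZ}, described differently.

Section~\ref{sec2} contains two lemmas on products. We deal with $\Gamma_s$ in Section~\ref{sec3} and with $\Sigma$ in Section~\ref{sec4}. In Section~\ref{sec5} we deduce Theorem~\ref{THEmain} and show how to pass from $\Sigma$ to examples that are both vertex-primitive and arc-transitive.

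\section{Preliminaries}\label{sec2}

We regard $A=A(\Gamma)$ as an operator on the complex functions on $V(\Gamma)$, so that $(Af)(x)=\sum_{x\to y}f(y)$. Recall that the restriction of a diagonalizable operator to an invariant subspace is diagonalizable.

\begin{lemma}\label{LEMpower}
Let $\Gamma$ be a digraph in which every vertex has exactly $d\geq1$ out-neighbours. If $\Gamma$ is $s$-arc-transitive, then so is $\Gamma^{\times n}$. If $\Gamma$ is non-diagonalizable, then so is $\Gamma^{\times n}$.
\end{lemma}

\begin{proof}
An $s$-arc of $\Gamma^{\times n}$ is an $n$-tuple of $s$-arcs of $\Gamma$, and $\Aut(\Gamma)^n$ acts on these coordinatewise. This gives the first claim. For the second, the functions that depend only on the first coordinate form an invariant subspace, on which $A(\Gamma^{\times n})$ acts as $d^{n-1}A(\Gamma)$.
\end{proof}

The next lemma adapts the usual argument for wreath products in product action (compare~\cite[Section~2.7]{DM1996}). It will give the primitivity of $\Sigma$ and of all its powers at once.

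\begin{lemma}\label{LEMprim}
Let $K$ be a primitive group on a set $\Omega$, and let $T\leq K$ be a transitive subgroup in which the stabilizer of a point fixes no other point. Suppose that $G\leq\Sym(\Omega^m)$ contains $T^m$, the diagonal subgroup of $K^m$, and a transitive group of permutations of the $m$ coordinates. Then $G$ is primitive.
\end{lemma}

\begin{proof}
Let $\sim$ be a $G$-invariant equivalence relation with $x\sim y$ for some $x\neq y$. After permuting coordinates we may assume that $x_1\neq y_1$. Choose $t\in T$ fixing $x_1$ and moving $y_1$. Applying $(t,1,\ldots,1)$ to $x\sim y$, we obtain
\[
(y_1,y_2,\ldots,y_m)\sim x\sim(y_1^t,y_2,\ldots,y_m).
\]
Fix $z\in\Omega^{m-1}$, and write $\omega\approx\omega'$ if $(\omega,z)\sim(\omega',z)$. This equivalence relation on $\Omega$ does not depend on $z$, because $T^{m-1}$ is transitive on $\Omega^{m-1}$. It is therefore $K$-invariant, and as $y_1\approx y_1^t$, it is universal. Thus changing the first coordinate of a tuple never changes its $\sim$-class. By transitivity on the coordinates the same holds for every coordinate, and so $\sim$ is universal.
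\end{proof}

\section{The $s$-arc-transitive digraphs $\Gamma_s$}\label{sec3}

Let $s\geq2$, and abbreviate $a_s$ and $b_s$ to $a$ and $b$ in this section. Split $\{1,\ldots,4s\}$ into the pairs $B_i=\{2i-1,2i\}$ for $1\leq i\leq 2s$, with subscripts read modulo $2s$. A \emph{word} is a sequence $(x_1,\ldots,x_k)$ such that $x_1\in B_{i+1},\ldots,x_k\in B_{i+k}$ for some $i$. Let $\Lambda$ be the digraph on the words of length $s$ with an arc
\[
(x_1,\ldots,x_s)\to(x_2,\ldots,x_{s+1})
\]
for each word $(x_1,\ldots,x_{s+1})$. Every vertex has two out-neighbours. Moreover, every vertex can be reached from every other, since any word can be extended to one that ends in any prescribed word.

Let $H\cong C_2\wr C_{2s}$ consist of the permutations that map $B_i$ to $B_{i+j}$ for all $i$, with $j$ independent of $i$. Then $H$ contains $a$ and $b$, and it acts on $\Lambda$ by automorphisms.

\begin{lemma}\label{LEMwords}
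The map $\psi\colon r\mapsto(1^r,3^r,\ldots,(2s-1)^r)$ is an isomorphism from $\Gamma_s$ to $\Lambda$.
\end{lemma}

\begin{proof}
The out-neighbours of $r$ in $\Gamma_s$ are $br$ and $abr$, and their images
\[
\psi(br)=(3^r,\ldots,(2s-1)^r,(2s+1)^r),\qquad
\psi(abr)=(3^r,\ldots,(2s-1)^r,(2s+2)^r)
\]
are the two out-neighbours of $\psi(r)$ in $\Lambda$. In particular, the image of $\psi$ is closed under taking out-neighbours, so $\psi$ is surjective. It remains to prove that $\psi$ is injective.

The element $b^s$ interchanges $B_s$ and $B_{2s}$, so it commutes with $a$ and is central in $R_s$. The points $1,3,\ldots,2s-1$ are $s$ consecutive entries of the $4s$-cycle $b$, so they meet every orbit of $\langle b^s\rangle$. Hence an element of $R_s$ is determined by its values at these points.
\end{proof}

\begin{theorem}\label{THEgamma}
The digraph $\Gamma_s$ is $s$-arc-transitive and non-diagonalizable.
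\end{theorem}

\begin{proof}
By Lemma~\ref{LEMwords} we may work in $\Lambda$. An $s$-arc of $\Lambda$ is the same as a word of length $2s$, and such a word has exactly one entry in each $B_i$. For two such words $x$ and $y$, the assignment $x_j\mapsto y_j$ therefore extends to an element of $H$. This proves $s$-arc-transitivity.

Let $A=A(\Lambda)$ and $f_j(x_1,\ldots,x_s)=(-1)^{x_j}$. Both out-neighbours of $x$ have $x_s$ in position $s-1$, while their last entries have opposite parity. Hence $Af_{s-1}=2f_s\neq0$ and $Af_s=0$. So $A$ and $A^2$ have different kernels, and $A$ is not diagonalizable.
\end{proof}

\section{The vertex-primitive digraph $\Sigma$}\label{sec4}

Take the Fano plane with point set $\bbZ_7$ and lines $i+\{1,2,4\}$ for $i\in\bbZ_7$. Let $\Omega$ be the set of its $21$ \emph{flags}, that is, pairs $(p,\ell)$ with $p$ a point on the line $\ell$. Two flags $\omega=(p,\ell)$ and $\omega'=(p',\ell')$ with $p\in\ell'$ and $p'\in\ell$ must share their point or their line. So any pair $(\omega,\omega')$ lies in exactly one of six relations:
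\begin{equation}\label{EQrel}
\begin{aligned}
I&\colon\ p=p',\ \ell=\ell';\quad & X&\colon\ p=p',\ \ell\neq\ell';\quad & Y&\colon\ p\neq p',\ \ell=\ell';\\
P&\colon\ p\in\ell',\ p'\notin\ell;\quad & Q&\colon\ p\notin\ell',\ p'\in\ell;\quad & W&\colon\ p\notin\ell',\ p'\notin\ell.
\end{aligned}
\end{equation}
We use the same letters for the corresponding $0$--$1$ matrices, and write $J$ for the all-ones matrix. An $X$-step from $\omega$ followed by a $Y$-step to $\omega'$ has to pass through $(p,\ell')$, and it exists precisely when $(\omega,\omega')\in P$. Together with the dual statement, this gives
\begin{equation}\label{EQhecke}
P=XY,\qquad Q=YX,\qquad W=J-I-X-Y-P-Q.
\end{equation}
In particular, $I,X,Y,P,Q,W$ have row sums $1,2,2,4,4,8$, respectively.

Let $T\cong\GL(3,2)$ be the collineation group of the plane, and let $\delta$ be the polarity that interchanges the point $i$ with the line $-i+\{1,2,4\}$. Both act on $\Omega$, and we set $K=\langle T,\delta\rangle$. The group $T$ preserves each of the six relations. The polarity $\delta$ preserves $I$ and $W$, and it interchanges $X$ with $Y$ and $P$ with $Q$.

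\begin{lemma}\label{LEMflags}
The group $T$ is transitive on each of the relations in~\eqref{EQrel}. Moreover, $T$ and $K$ satisfy the hypotheses of Lemma~$\ref{LEMprim}$.
\end{lemma}

\begin{proof}
Given $(\omega,\omega')$ in $I$, $X$, $Y$, $P$, $Q$ or $W$, we can choose non-collinear points $p_1,p_2,p_3$ such that $\omega=(p_1,p_1p_2)$ and $\omega'$ is, respectively,
\[
(p_1,p_1p_2),\quad(p_1,p_1p_3),\quad(p_2,p_1p_2),\quad(p_3,p_1p_3),\quad(p_2,p_2p_3)\quad\text{or}\quad(p_3,p_2p_3).
\]
(In the last case $p_2$ is the common point of $\ell$ and $\ell'$.) Ordered triples of non-collinear points correspond to bases of $\bbF_2^3$, so $T$ is transitive on them. This proves the first statement.

Consequently $T$ is transitive on $\Omega$, and $T_\omega$ has orbits of sizes $1,2,2,4,4,8$, so it fixes only $\omega$. The orbits of $K_\omega$ have sizes $1,4,8,8$. A block of $K$ containing $\omega$ is a union of such orbits, so its size is congruent to $1$ modulo $4$. This size also divides $21$, so it is $1$ or $21$. Hence $K$ is primitive.
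\end{proof}

We now read Construction~\ref{CON2} in terms of flags. Put $Z=P+Q$.

\begin{lemma}\label{LEMsigma}
There is an identification of $F$ with $\Omega$ under which
\begin{equation}\label{EQsigma}
A(\Sigma)=(Z\otimes W+W\otimes Z)+(P\otimes X+X\otimes P)+(Q\otimes Y+Y\otimes Q).
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ act on the plane by $a\colon i\mapsto i+1$ and $b\colon i\mapsto2i$. It is transitive on points and on lines, with stabilizers of order $3$. The map $ab\colon i\mapsto2i+2$ fixes the point $5$, and $a^2b\colon i\mapsto2i+4$ fixes the line $\{0,4,5\}$. The stabilizers of this point and this line are therefore $\{1\}\cup S_2$ and $\{1\}\cup S_4$. They meet trivially, so $F$ is regular on $\Omega$, and we identify $g\in F$ with the flag $(5,\{0,4,5\})^g$.

Write $[D]$ for the adjacency matrix of $\Cay(F,D)$. The flags $g$ and $h$ share their point exactly when $hg^{-1}$ fixes $5$, and similarly for lines. Thus $X=[S_2]$ and $Y=[S_4]$. An $X$-step followed by a $Y$-step leads from $g$ to $S_4S_2g$, and $ba=a^4b$ gives
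\[
S_4S_2=\{a^2b,\,a^3b^2\}\{ab,\,a^5b^2\}=\{a^6b^2,\,a,\,a^5,\,a^6b\}=S_1.
\]
Hence $P=[S_1]$ and, by transposition, $Q=[S_1^{-1}]$. Since
\[
S_1^{-1}=\{a^6,\,a^2,\,a^2b^2,\,a^4b\}\quad\text{and}\quad S_3^{-1}=\{a^4,\,b^2,\,a^3b,\,a^5b\},
\]
the eight elements outside $\{1\}\cup S_2\cup S_4\cup S_1\cup S_1^{-1}$ are those of $S_3\cup S_3^{-1}$. So $W=[S_3\cup S_3^{-1}]$. The six sets that make up $S$ are thus pairwise disjoint, and they contribute the six terms of~\eqref{EQsigma}.
\end{proof}

\begin{theorem}\label{THEsigma}
The following statements hold:
\begin{enumerate}[\rm(a)]
\item $\Sigma^{\times n}$ is vertex-primitive for every $n\geq1$;
\item $\Sigma$ is non-diagonalizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be the group on $\Omega^2$ generated by $T\times T$, $(\delta,\delta)$ and the interchange of the two coordinates. Each of these preserves the right-hand side of~\eqref{EQsigma}, so $G\leq\Aut(\Sigma)$ and $G\wr\Sym(n)\leq\Aut(\Sigma^{\times n})$. As a group on $\Omega^{2n}$, this wreath product contains $T^{2n}$, the diagonal subgroup of $K^{2n}$, and a transitive group of coordinate permutations. Part~(a) now follows from Lemmas~\ref{LEMprim} and~\ref{LEMflags}.

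For part~(b), let $f\colon\bbZ_7\to\mathbb{C}$ take the value $1$ at $0$, the value $-1$ at $1$, and the value $0$ elsewhere. Define functions on $\Omega$ by
\[
u(p,\ell)=f(p),\qquad v(p,\ell)=\sum_{q\in\ell}f(q).
\]
They are linearly independent, as $(u,v)$ takes both values $(1,0)$ and $(1,1)$ on the flags with $p=0$. Clearly $Xu=2u$, $Yv=2v$ and $(I+Y)u=v$. The lines through $p$ cover $p$ three times and every other point once. As $f$ has sum $0$, it follows that $(I+X)v=2u$, and we also have $Ju=Jv=0$. With~\eqref{EQhecke}, these equations determine the images of $u$ and $v$:
\[
\begin{array}{c|cccccc}
 & X & Y & P & Q & Z & W\\ \hline
u & 2u & v-u & -v & 2v-2u & v-2u & -2v\\
v & 2u-v & 2v & 4u-2v & -2u & 2u-2v & -4u
\end{array}
\]

For $x,y\in\langle u,v\rangle$, write $xy$ for the symmetric tensor $\frac12(x\otimes y+y\otimes x)$, which is a function on $\Omega^2$. This product is commutative and bilinear, and $u^2,uv,v^2$ are linearly independent. For any two matrices $M$ and $N$ in the table,
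\[
(M\otimes N+N\otimes M)(xy)=(Mx)(Ny)+(Nx)(My).
\]
Let $A=A(\Sigma)$. Summing over $(M,N)=(Z,W),(P,X),(Q,Y)$, as in~\eqref{EQsigma}, we find
\begin{align*}
A(u^2)&=2\big[(v-2u)(-2v)+(-v)(2u)+(2v-2u)(v-u)\big]=4u^2-4uv,\\
A(v^2)&=2\big[(2u-2v)(-4u)+(4u-2v)(2u-v)+(-2u)(2v)\big]=4v^2-8uv,\\
A(uv)&=(v-2u)(-4u)+(-2v)(2u-2v)+(-v)(2u-v)+(2u)(4u-2v)\\
&\qquad+(2v-2u)(2v)+(v-u)(-2u)=18u^2+9v^2-20uv.
\end{align*}
Putting $w=2u^2+v^2$, we get $Aw=4w-16uv$ and $A(uv)=9w-20uv$. So $A$ acts on $\langle w,uv\rangle$ with matrix
\[
\begin{pmatrix}4&9\\-16&-20\end{pmatrix}.
\]
This matrix has characteristic polynomial $(\lambda+8)^2$ and is not scalar. Hence it is not diagonalizable, and neither is $A$.
\end{proof}

\section{Concluding remarks}\label{sec5}

Parts~(a) and~(c) of Theorem~\ref{THEmain} follow by applying Lemma~\ref{LEMpower} to Theorems~\ref{THEgamma} and~\ref{THEsigma}(b), and part~(b) is Theorem~\ref{THEsigma}(a). This completes the proof.

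It was conjectured in~\cite[Section~5]{LXZZ} that a digraph which is both vertex-primitive and arc-transitive must be diagonalizable. Razafimahatratra~\cite{Raz2026} recently disproved this, using Cayley digraphs on $\PSL(2,q)^2$ and rank computations in SageMath. We close by observing that counterexamples can be obtained by hand from $\Sigma$ itself.

Write $A(\Sigma)=A_1+A_2$, where $A_1=Z\otimes W+W\otimes Z$, and say that an arc of $\Sigma$ has \emph{type $i$} if it is recorded by $A_i$. The row sums of $A_1$ and $A_2$ are $128$ and $32$. Each $A_i$ is a sum of four tensor products of relations from~\eqref{EQrel}. By Lemma~\ref{LEMflags}, each of these products is an orbit of $T\times T$, and the four are permuted transitively by the group $G$ from the proof of Theorem~\ref{THEsigma}. So $G$ is transitive on the arcs of each type.

\begin{proposition}\label{PROarc}
For $k\geq1$, let $\Theta_k$ be obtained from $\Sigma^{\times5k}$ by keeping only the arcs that have type $2$ in exactly $k$ of the $5k$ coordinates. Then $\Theta_k$ is vertex-primitive, arc-transitive and non-diagonalizable.
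\end{proposition}

\begin{proof}
The group $G\wr\Sym(5k)$ preserves $\Theta_k$ and is transitive on its arcs. It is primitive on the vertices by the proof of Theorem~\ref{THEsigma}(a). On the functions that depend only on the first of the $5k$ coordinates, $A(\Theta_k)$ acts as
\[
\binom{5k-1}{k}128^{4k-1}32^{k}\,A_1+\binom{5k-1}{k-1}128^{4k}32^{k-1}\,A_2.
\]
Since $\binom{5k-1}{k}=4\binom{5k-1}{k-1}$, the two coefficients are equal. This operator is therefore a nonzero multiple of $A(\Sigma)$, which is non-diagonalizable by Theorem~\ref{THEsigma}(b).
\end{proof}

The price of this short argument is size: $\Theta_1$ has $441^5$ vertices, whereas the smallest example in~\cite{Raz2026} has $168^2$.

\end{document}
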